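\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}

\title{Polynomial Key Rates up to the Threshold in the Source Model Key Agreement Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For several basic sources, the noise level at which the secret-key (SK) capacity vanishes is known exactly. The repetition codes that reach such a threshold have rates that are exponentially small in $1/\Delta$, where $\Delta$ is the distance to the threshold. This loss is shown to be avoidable. A version of the Cascade reconciliation protocol that does not depend on Eve's channel is proved to end with its parity checks forming a critical random graph. For erasure sources with a binary terminal, this gives a key rate of order $\Delta^3$, while the SK capacity is at most of order $\Delta^2$. For the doubly symmetric binary-erasure source, the SK capacity is at least an absolute constant times the intrinsic information to the power $3/2$, for all parameters. For general sources, the single-letter positivity condition of Gohari, G\"unl\"u, and Kramer is shown to give the rate $\exp(-O(\Delta^{-1/2}))$. The cubic bound also holds for BB84 and six-state data up to their exact thresholds. Whether the optimal exponent is $3$ remains open.
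\end{abstract}

\section{Introduction}
In the source model \cite{AC,Maurer}, Alice, Bob, and Eve hold $X^n$, $Y^n$, and $Z^n$, which are $n$ independent copies of a triple with pmf $p_{XYZ}$ on finite alphabets. Alice and Bob may randomize privately and exchange any number of authenticated messages. Eve reads the transcript $\mathbf F$. The SK capacity $S(X;Y\|Z)$ is the supremum of the rates at which Alice and Bob can produce keys that are asymptotically equal, uniform, and independent of $(Z^n,\mathbf F)$.

Much progress has been made on when $S(X;Y\|Z)$ is positive. The standard example is the doubly symmetric binary-erasure (DSBE) source. Here $X$ is a uniform bit, $Y$ is $X$ flipped with probability $p\in(0,1/2)$, and Eve sees $(X,Y)$ through an erasure channel with erasure probability $\epsilon$. Maurer and Wolf \cite{MW} showed that the SK capacity is positive exactly when
\begin{align}
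\epsilon>\lambda\triangleq\frac{p}{1-p}.
\end{align}
Gohari, G\"unl\"u, and Kramer \cite{GGK} extended this to all erasure sources with a binary terminal and gave a sufficient condition for general sources. More recently, sources with bound information were found \cite{PGR}, and the exact thresholds of the BB84 and six-state protocols under classical post-processing were determined \cite{SBE,MS,Shi}.

Far less is known about how much key there is. At distance $\Delta$ from the DSBE threshold, the upper bound in \cite{GGK} is of order $\Delta^2$, while the rates achieved there are at most $e^{-c/\Delta}$. This leaves open whether the last stretch before the threshold contains more than a negligible amount of key.

\subsection{Overview of the Main Results}
We show that it does. For every DSBE source with $\epsilon>\lambda$, we prove that
\begin{align}
2^{-17}\,\frac{(\epsilon-\lambda)^3}{\epsilon^2(1-\lambda)}\;\le\; S(X;Y\|Z)\;\le\;\frac{(\epsilon-\lambda)^2}{\epsilon}.\label{eq:intro}
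\end{align}
The lower bound is the new part. To our knowledge, it is the first polynomial lower bound at this threshold. We prove corresponding bounds for erasure sources, for general sources, and for a quantum eavesdropper. We do not determine the SK capacity exactly, and we do not close the gap between the exponents $2$ and $3$. The constants are not optimized.

The protocol locates all of Bob's errors by comparing parities, as in Cascade \cite{BS}, with three restrictions. It uses two orderings of the samples, it allows at most two parity mismatches at any time, and it stops when a publicly computable branching number falls below one. The final parity checks are then the vertices of a random graph whose edges are the error-free samples. This graph is critical when each edge is kept with probability $\lambda$. If $\epsilon>\lambda$, the edges erased for Eve therefore contain linearly many independent cycles, and each cycle is a secret bit. The analysis never follows the trajectory of the protocol. One counting inequality, valid for all block sizes, shows that almost no errors can remain at the stopping time.

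Section~\ref{sec:prelim} reviews earlier bounds and the tools that we borrow. Section~\ref{sec:main} states the results and Section~\ref{sec:proofs} proves them. The Appendix treats a quantum eavesdropper.

\section{Preliminaries}\label{sec:prelim}
\subsection{Notation and Definitions}
Logarithms are natural, rates are in nats, and $h(\cdot)$ is the binary entropy function. A pair $(X,Y)$ as in the DSBE source is called a doubly symmetric binary source (DSBS) with \emph{odds} $\lambda=p/(1-p)$. Sample $i$ is an \emph{error} if $E_i\triangleq X_i\oplus Y_i=1$. An \emph{erasure source} has arbitrary $p_{XY}$, and $Z$ is either $(X,Y)$ or, independently with probability $\epsilon$, an erasure symbol.

For $x_1\ne x_2$ and $y_1\neq y_2$, write $p_{ij}=p_{XY}(x_i,y_j)$ and suppose that these four numbers are positive. Rejection sampling, as in \cite[Theorem 3]{GGK}, produces a DSBS with odds
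\begin{align}
\lambda=\sqrt{\frac{p_{12}p_{21}}{p_{11}p_{22}}}.\label{eq:lambda}
\end{align}
To do this, Alice accepts $x_1,x_2$ with probabilities in the ratio $\sqrt{p_{21}p_{22}}:\sqrt{p_{11}p_{12}}$, and Bob accepts $y_1,y_2$ with probabilities in the ratio $\sqrt{p_{12}p_{22}}:\sqrt{p_{11}p_{21}}$. They reject all other symbols and announce their decisions. If the larger probability is one on each side, a sample is kept with probability at least $\min_{i,j}p_{ij}$. Eve's channel is unchanged.

\subsection{SK Capacity Lower Bounds}
We use the one-way bound \cite{AC,Maurer}
\begin{align}
S(X;Y\|Z)\ge H(X|Z)-H(X|Y).\label{eq:ow}
\end{align}
For the DSBE source, even the interactive bound of \cite{GA} is zero on the whole interval $\lambda<\epsilon\le4p(1-p)$ \cite[Theorem 7]{GGK}. Maurer's repetition code of length $N$ has the rate
\begin{align}
R_N=\frac{p^N+(1-p)^N}{N}\max\left\{0,\ \epsilon^N\log2-h\Big(\frac{\lambda^N}{1+\lambda^N}\Big)\right\}.\label{eq:rep}
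\end{align}
Since $h(x)\ge2x\log2$ on $[0,1/2]$, a positive rate requires $(\epsilon/\lambda)^N>2/(1+\lambda)$. Thus $N$ is at least of order $1/(\epsilon-\lambda)$, and $R_N\le\epsilon^N$ is exponentially small.

Iterated comparison of pairs \cite{GM,JMR} improves the first factor in \eqref{eq:rep} but not the second. Other schemes interleave such steps with reconciliation or with modulo-two sums, or use other short codes \cite{LTD,GL,WMUK,Du}. They improve the rates, but we know of no polynomial bound near the threshold for any of them.

\subsection{SK Capacity Upper Bound}
We use only the intrinsic information bound \cite{MW}
\begin{align}
S(X;Y\|Z)\le B_0(X;Y\|Z)\triangleq\min_{p_{J|Z}}I(X;Y|J).
\end{align}

\subsection{Conditions for a Positive SK Capacity}
With $x_i,y_j$ as above, let $W_0=p_{Z|XY}(\cdot|x_1,y_1)$ and $W_1=p_{Z|XY}(\cdot|x_2,y_2)$. Define
\begin{align}
\beta=\sum_z\sqrt{W_0(z)W_1(z)},\qquad b=\max_{z:\,W_0(z)W_1(z)>0}\left|\log\frac{W_0(z)}{W_1(z)}\right|.\label{eq:beta}
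\end{align}
The R\'enyi divergence condition of \cite[Corollary 1]{GGK} says that the SK capacity is positive if $\beta>\lambda$.

For an erasure source with $p_{XY}>0$, let $\epsilon_2$ be the minimum of \eqref{eq:lambda} over all choices of symbols. Let $\epsilon_1$ be the largest number for which there are $\delta_{xy}\in[\epsilon_1,1]$ such that the matrix $[p_{XY}(x,y)\delta_{xy}]$ has rank one. By \cite[Theorems 5 and 8]{GGK}, the SK capacity is zero for $\epsilon\le\epsilon_1$ and positive for $\epsilon>\epsilon_2$. Moreover, $\epsilon_1=\epsilon_2$ if $X$ or $Y$ is binary.

\subsection{Related Techniques}
Binary search for errors, with backtracking between different orderings, is due to Brassard and Salvail \cite{BS}. Our two mismatches move like the ends of the path in the worm algorithm \cite{PS}. The relation between cycle codes and percolation appears in \cite{DZ}. We bound entropies by integrating local estimates, as in \cite{MMU}, after adding a little side information, as in \cite{ACGP}. The local estimates use the linear estimator for broadcasting on trees \cite{EKPS} and a cosine test function familiar from killed branching random walks \cite{GHS}. We also use Bonami's inequality \cite{Bonami}: for a uniform sign $\sigma$, real $t$, and $d\ge2$,
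\begin{align}
\E|1+t\sigma|^d\le\big(1+(d-1)t^2\big)^{d/2}.\label{eq:bonami}
\end{align}

\section{Main Results}\label{sec:main}
\subsection{General Sources}
We first describe the protocol for $n$ samples of a DSBS with odds $\lambda\in(0,1)$.

Alice publishes a uniformly random permutation $\pi$. Sample $i$ occupies position $i$ in row~1 and position $\pi(i)$ in row~2. At each time, some of the samples are \emph{live}. The live positions of each row are partitioned into intervals called \emph{blocks}. Whenever a block is created, both parties announce the parity of their bits in it. The block is \emph{odd} if the two parities differ, and \emph{even} otherwise. Initially all samples are live and each row is one block.

To \emph{halve} a block is to cut it into two intervals whose sizes differ by at most one. To \emph{remove} a sample is to declare it no longer live and to replace each of its two blocks by the non-empty intervals to its left and right. If $m$ samples are live and block $v$ has size $d_v$, define
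\begin{align}
\nu_j=\frac1m\sum_{v\text{ in row }j}d_v(d_v-1),\qquad
\tau_j=\frac1m\sum_{v\text{ in row }j}d_v(d_v-1)(d_v-2),\qquad
\Lambda=\lambda^2\nu_1\nu_2 .
\end{align}
We set these numbers to zero if $m=0$. Blocks are ordered by row and then by position.

\emph{Phase 1:} Repeat the following step while $\Lambda>1-1/\log n$. If there is an odd block, take the first one; remove its sample if it has size one, and halve it otherwise. If there is no odd block, halve the first block of size at least two.

\emph{Phase 2:} Let $k_0=\lceil\log^3n\rceil$. Alice sends the syndrome of her live bits for a shortened BCH code that corrects $k_0$ errors. This takes $O(\log^4n)$ bits. Bob decodes the pattern of live errors from the difference of the syndromes and announces it. These samples are removed.

Phase 1 has at most $2n$ halvings and $n$ removals. Let $\Gamma$ be the bipartite multigraph whose vertices are the final blocks, with each live sample as an edge joining its two blocks. Let $\mathcal H$ record the blocks created in Phase 1, which of them were odd, and the pair of positions of every error. Thus $\mathcal H$ omits the bit values and the rest of $\pi$.

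\begin{theorem}\label{thm:graph}
Fix $\lambda\in(0,1)$ and let $n\to\infty$. There is an event $\mathcal G$, determined by $\mathcal H$ and of probability $1-o(1)$, on which the following statements hold at the end of the protocol.
\begin{enumerate}
\item The removed samples are exactly the errors, $m=(1-p+o(1))n$, and all blocks have size at most $\log^2n$.
\item We have
\begin{align}
\lambda^2\nu_1\nu_2=1+o(1),\qquad\lambda\nu_j\le2+o(1),\qquad\lambda^2\tau_j\le6+o(1).\label{eq:moments}
\end{align}
\item Given $\mathcal H$, the bijection between the live positions of the two rows is uniformly distributed.
\end{enumerate}
\end{theorem}

The protocol does not use Eve's channel, which only determines how much key can be extracted afterwards. It nevertheless works whenever the single-letter condition of \cite{GGK} holds with positive $p_{ij}$.

\begin{theorem}\label{thm:general}
Consider any source and any symbols $x_1\ne x_2$, $y_1\neq y_2$ with all $p_{ij}>0$. Let $\lambda,\beta,b$ be as in \eqref{eq:lambda} and \eqref{eq:beta}. If $\beta\ge(1+\Delta)\lambda$ for some $0<\Delta\le1$, then
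\begin{align}
S(X;Y\|Z)\ge10^{-7}\Big(\min_{i,j}p_{ij}\Big)\,\lambda\,\Delta^3\exp\Big(-\frac{12\,b}{\sqrt\Delta}\Big).
\end{align}
\end{theorem}

\begin{remark}
The usual analysis of Cascade subtracts the number of announced parities from Eve's uncertainty. That method cannot give more than \eqref{eq:ow}. The gain here comes from the fact that Eve could already predict many of the parities.
\end{remark}

\subsection{Erasure Sources}
\begin{theorem}\label{thm:erasure}
Consider an erasure source with $p_{\min}\triangleq\min_{x,y}p_{XY}(x,y)>0$ and $\epsilon>\epsilon_2$. Then
\begin{align}
\frac{p_{\min}}{1094}\,(\epsilon-\epsilon_2)^3\le S(X;Y\|Z)\le\frac{(\epsilon-\epsilon_1)^2}{\epsilon_1}.
\end{align}
\end{theorem}
In particular, if $X$ or $Y$ is binary, then the SK capacity lies between constant multiples of the cube and the square of the distance to its threshold.

\subsection{DSBE Source Example}
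For the DSBE source the constants can be made independent of the source.

\begin{theorem}\label{thm:dsbe}
For a DSBE source with $0<p<1/2$ and $\lambda<\epsilon\le1$, we have
\begin{align}
S(X;Y\|Z)\ge\frac{1-p}{547}\cdot\frac{(\epsilon-\lambda)^3}{\epsilon^2}.\label{eq:dsbe}
\end{align}
Furthermore, \eqref{eq:intro} holds, and
\begin{align}
2^{-17}B_0(X;Y\|Z)^{3/2}\le S(X;Y\|Z)\le B_0(X;Y\|Z).\label{eq:B0}
\end{align}
\end{theorem}

The ratio of the two bounds in \eqref{eq:intro} is $2^{-17}\gamma$, where $\gamma=(\epsilon-\lambda)/(\epsilon(1-\lambda))$ increases from $0$ at the threshold to $1$ at $\epsilon=1$. The SK capacity is thus determined up to a constant factor, uniformly in $p$, whenever $\gamma$ is bounded away from zero.

For a numerical comparison, take $p=0.4$ as in \cite[Fig.~1]{GGK}, so that $\lambda=2/3$. At $\epsilon=0.7$, the bound \eqref{eq:dsbe} exceeds $8\times10^{-8}$, whereas $R_N<10^{-30}$ for every $N$.

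\section{Proofs}\label{sec:proofs}
\subsection{Proof of Theorem \ref{thm:graph}}
We begin with the counting inequality.

\begin{lemma}\label{lem:count}
Partition $m$ positions into blocks of sizes $d_v$, and suppose that $\nu=\frac1m\sum_vd_v(d_v-1)>0$. The number $A(k)$ of $k$-subsets that meet every block in an even number of positions satisfies
\begin{align}
A(k)^2\le(m+1)\binom mk\nu^k.
\end{align}
\end{lemma}
\begin{proof}
For $t>0$ we have
\begin{align}
\sum_kA(k)t^k=\prod_v\E(1+t\sigma)^{d_v}\le\prod_v\big(1+(d_v-1)t^2\big)^{d_v/2}\le(1+\nu t^2)^{m/2}.
\end{align}
The first inequality is \eqref{eq:bonami}; blocks of size one contribute the factor one to both sides. The second is concavity of the logarithm with the weights $d_v/m$. Setting $s=\nu t^2$ gives
\[
A(k)^2\le\nu^k\inf_{s>0}s^{-k}(1+s)^m=\nu^ke^{mh(k/m)}.
\]
Finally, $e^{mh(k/m)}\le(m+1)\binom mk$.
\end{proof}

\subsubsection{There are at most two odd blocks}
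We claim that the number of odd blocks is $0$ or $2$ throughout Phase 1. This holds initially because both rows contain all samples. Halving an odd block gives one odd and one even block. An even block is halved only when there is no odd block, and it gives zero or two odd blocks.

When the sample in an odd block of size one is removed, that block disappears. The sample is an error. If its other block was even, that block is replaced by pieces of which exactly one is odd. If its other block was odd, then it was the only other odd block, and zero or two of its pieces are odd. This proves the claim.

\subsubsection{Few errors survive Phase 1}
Let $\mathcal H_0$ record the blocks created in Phase 1, which of them were odd, and the pairs of positions of the samples removed in Phase 1. Fix a possible value of $\mathcal H_0$. In this step, $m$, $\nu_j$, and $\Lambda$ refer to the end of Phase 1.

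A pair $(\pi,E^n)$ produces this value if and only if two conditions hold: the recorded pairs of positions are matched by $\pi$ and are errors, and the blocks present at the end of Phase 1 have the recorded error parities. Indeed, each earlier block is a disjoint union of these blocks and removed positions, so its parity is determined. Each decision of the protocol, including the decision to stop, depends only on the record so far.

The prior probability of $(\pi,E^n)$ is proportional to $\lambda^{\sum_iE_i}$. Let $A_j'(k)$ count the $k$-subsets of live positions in row $j$ that have the recorded parities. There are $A_1'(k)A_2'(k)\,k!\,(m-k)!$ consistent pairs with $k$ live errors. Hence the conditional probability of $k$ live errors is $w_k/\sum_lw_l$, where
\begin{align}
w_k=\lambda^kA_1'(k)A_2'(k)\Big/\binom mk.
\end{align}

If some $\nu_j$ is zero, all blocks of that row have size one, so at most two errors are live. Otherwise $1/n\le\nu_j\le n$ for both rows. Toggling one fixed position in each odd block maps the sets counted by $A_j'(k)$ injectively to sets that are even in every block and have size between $k-2$ and $k+2$. Changing $k$ by at most two increases each of $\binom mk$ and $\nu_j^k$ by a factor of at most $n^2$. Lemma~\ref{lem:count} therefore gives
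\begin{align}
A_j'(k)^2\le25(n+1)n^4\binom mk\nu_j^k,\qquad\text{so}\qquad w_k\le50n^5\Lambda^{k/2}.
\end{align}

We also have $\sum_lw_l\ge\lambda^2/n^2$. If no block is odd, then $w_0=1$. If each row has one odd block, then $w_1\ge\lambda/n$. If one row has both odd blocks, then $w_2\ge\lambda^2/n^2$, because the other row has a block of size at least two. Since $\Lambda\le1-1/\log n$, we conclude that
\begin{align}
\P[\text{more than $k_0$ errors are live}\mid\mathcal H_0]\le50\lambda^{-2}n^8\exp\big(-\tfrac12\log^2n\big)=o(1).\label{eq:few}
\end{align}
Outside this event, Phase 2 removes exactly the remaining errors.

If we also condition on the pairs of positions of those errors, then every bijection between the other live positions is consistent and has the same probability. This proves part 3.

\subsubsection{The final blocks}
In each row, the error indicators are i.i.d.\ Bernoulli$(p)$. The lengths of the error-free runs between successive errors are geometric, with $\P[G=g]=p(1-p)^g$ and
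\[
\E[G(G-1)\cdots(G-r+1)]=r!/\lambda^r .
\]
By the law of large numbers and a union bound, the following holds in both rows with probability $1-o(1)$. There are $(p+o(1))n$ errors, every run has length at most $\log^2n$, and for $r=2,3$ the sum of $g(g-1)\cdots(g-r+1)$ over the run lengths is at most $(p\,r!/\lambda^r+o(1))n$. Let $\mathcal G$ be the event that these statements hold and that at most $k_0$ errors survive Phase 1.

On $\mathcal G$, every final block lies inside a run. This proves part 1. Falling factorials are superadditive on the non-negative integers, so dividing by $m$ gives the bounds on $\nu_j$ and $\tau_j$ in \eqref{eq:moments}.

It remains to locate $\Lambda$. Initially $\Lambda=\lambda^2(n-1)^2>1$ for large $n$, so $\Lambda$ crosses the level $1-1/\log n$ in the last step of Phase 1. From the start of that step to the end of the protocol there are at most $k_0+1$ operations. Each block that they affect is a union of at most $k_0+2$ final blocks and $k_0+1$ removed positions, and so has size $O(\log^5n)$. During this period, $m$ and $m\nu_j$ therefore change by $(\log n)^{O(1)}$, and $\Lambda$ changes by $o(1)$. This proves part 2. \hfill$\square$

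\subsection{From the Graph to a Key Rate}\label{sec:reduction}
Suppose that $(X,Y)$ is a DSBS and let $W_x=p_{Z|XY}(\cdot|x,x)$. Put independent uniform bits on the edges of $\Gamma$ and observe each through $W$. Let $H_W(\Gamma)$ be the entropy of these bits given the observations and the parity at every vertex.

\begin{lemma}\label{lem:rate}
We have $S(X;Y\|Z)\ge\limsup_{n\to\infty}\frac1n\E[H_W(\Gamma)\mathbf 1_{\mathcal G}]$.
\end{lemma}
\begin{proof}
Run the protocol on many independent groups of $n$ samples and apply \eqref{eq:ow} to the results. This gives
\begin{align}
nS(X;Y\|Z)\ge H(X^n|Z^n\mathbf F)-H(X^n|Y^n\mathbf F).\label{eq:block}
\end{align}
On $\mathcal G$, Bob knows all errors, so the last term is $o(n)$ by Fano's inequality. In the first term, omitting the BCH syndromes changes the entropy by $o(n)$, and conditioning also on $E^n$ can only reduce it.

Given $(\pi,E^n)$, all decisions of the protocol are fixed and $X^n$ is uniform. The announced parities are functions of Alice's removed bits and of her parities on the final blocks. Give all of these to Eve. On $\mathcal G$ every live sample has $X_i=Y_i$, so the remaining entropy is $H_W(\Gamma)$.
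\end{proof}

We next describe $\Gamma$ locally. Fix a value of $\mathcal H$ in $\mathcal G$. Let $D_j+1$ be the size of the block containing a uniformly chosen live position of row $j$. Then
\[
\E D_j=\nu_j,\qquad\E[D_j(D_j-1)]=\tau_j.
\]
Let $T_j^0$ be a single vertex. Let $T_j^\ell$ be the random tree whose root has $D_j$ children, which are the roots of independent copies of $T_{3-j}^{\ell-1}$.

Choose a uniformly random edge of $\Gamma$, delete it, and explore from its two endpoints to fixed depths $\ell_1$ and $\ell_2$. The exploration involves $(\log n)^{O(1)}$ positions. By part 3 of Theorem~\ref{thm:graph}, each new partner position is uniform among those not yet matched. The chance of entering a block twice is therefore $o(1)$. Up to $o(1)$ in total variation, the result is a pair of vertex-disjoint independent trees $T_1^{\ell_1}$ and $T_2^{\ell_2}$.

Below, the depths are bounded independently of $n$, and the estimates involve $D_j$ only through $\nu_j$ and $\tau_j$, and continuously so. We may thus drop the $o(1)$ terms in \eqref{eq:moments} and write
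\begin{align}
\lambda\nu_1=\alpha,\qquad\lambda\nu_2=1/\alpha,\qquad\tfrac12\le\alpha\le2,\qquad\lambda^2\tau_j\le6.\label{eq:alpha}
\end{align}
All estimates are uniform in $\alpha$.

\subsection{Proof of Theorem \ref{thm:general}}
After rejection sampling we have a DSBS with odds $\lambda<1$, and $W=(W_0,W_1)$. We bound $H_W(\Gamma)$ from below.

Hide each vertex parity from Eve independently with probability $\eta>0$. Reveal each edge bit to her independently with probability $1-t$. Let $g(t)\ge0$ be her resulting conditional entropy. There are at most $2m$ vertices, so $H_W(\Gamma)\ge g(1)-2\eta m\log2$. The entropy is affine in the revealing probability of each edge, and the chain rule gives
\begin{align}
g'(t)=\sum_iH(X_i\mid\text{Eve's data, with edge $i$ not revealed}).\label{eq:gprime}
\end{align}
To bound a term from below, we reveal all bits outside edge $i$ and its two trees. The relevant data are then $Z_i$ and the data in the two trees. These three observations are independent given $X_i$. We are free to make them more informative.

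For an observation of a uniform bit with conditional laws $P_0$ and $P_1$, let $L=\log(P_0/P_1)$. Call an outcome \emph{ambiguous} if $L$ is finite. Let $\omega$ be the measure on $\mathbb R$ that puts mass $\sqrt{P_0(o)P_1(o)}$ at $L(o)$ for each ambiguous outcome $o$. Equivalently,
\[
\omega(dl)=\P[L\in dl]/\cosh(l/2).
\]
Combining conditionally independent observations convolves their measures. If $\omega$ is symmetric, the probability of ambiguity is the same for both values of the bit. The measure $\omega_W$ has mass $\beta$ and is supported on $[-b,b]$. For either input, the output of $W$ is ambiguous with probability between $\beta e^{-b/2}$ and $\beta e^{b/2}$.

Fix $t$ with $1+\Delta/2\le t\beta/\lambda\le1+\Delta$, and set
\begin{align}
R=1+\frac{4b}{\sqrt\Delta},\qquad x_0=\frac{\Delta e^{-b/2}}{240},\qquad\phi(l)=\cos\frac{\pi l}{2R}.
\end{align}
Take $\eta<x_0$. For each tree $T_j^\ell$ we construct an observation of the bit on the edge above its root. It contains the shape of the tree and all of Eve's data in it, and its measure $\omega$ is symmetric and supported on $[-R,R]$. We track its probability of ambiguity $x$ and the number $\Psi=\int\phi\,d\omega\le1$. At depth zero, the bit is known unless the parity at the root is hidden, in which case $L=0$. Thus $x=\Psi=\eta$.

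Suppose that the observations for the children have the parameters $x\le x_0$ and $\Psi$. We pass to a root in row $j$ in two steps.

\emph{Edge step:} Combine the observation for a child with the channel output and the possible revelation of the edge above that child. If now $|L|>R$, reveal the bit. The new measure is the restriction of $t(\omega*\omega_W)$ to $[-R,R]$. We have $\phi\le0$ for $R\le|l|\le R+b$, and $\omega$ is symmetric. The new parameters therefore satisfy
\begin{align}
\Psi'&\ge t\int\phi\,d(\omega*\omega_W)=t\,\Psi\int\phi\,d\omega_W\ge t\beta\Big(1-\frac\Delta{10}\Big)\Psi,\\
x'&\le t\beta e^{b/2}x\le\frac{\lambda\Delta}{120}.
\end{align}
Here we used $\phi(b)\ge1-\pi^2\Delta/128$.

\emph{Vertex step:} Give Eve the parity at the root, even if it was hidden. Reveal the bit above the root unless exactly one child edge is ambiguous. The parity is uniform and independent of the children's bits and observations. Hence, when exactly one child edge is ambiguous, the new $L$ is that child's $L$ with a uniform sign. The new measure is thus the symmetrized measure of a child edge, multiplied by
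\begin{align}
\E\big[D_j(1-x')^{D_j-1}\big]\ge\nu_j-\tau_jx'\ge\nu_j\Big(1-\frac\Delta{10}\Big),\label{eq:vertex}
\end{align}
where we used $\tau_j/\nu_j\le12/\lambda$.

Together, the two steps multiply $\Psi$ by at least
\[
\lambda\nu_j(1+\Delta/2)(1-\Delta/10)^2\ge\lambda\nu_j(1+\Delta/5).
\]
The rows alternate. By \eqref{eq:alpha}, as long as $x\le x_0$ at all earlier depths, we have $\Psi\ge\frac\eta2(1+\Delta/5)^\ell$ at depth $\ell$. Since $\Psi\le1$, we reach $x>x_0$ at a depth bounded in terms of $\eta$ and $\Delta$. By revealing the bit at random, we reduce $x$ to exactly $x_0$. This gives an observation for a root in one of the rows, with ambiguity probability $x_0$ and $|L|\le R$ when ambiguous.

For the other row, apply the two steps once more, omitting the truncation at $R$. Then $x'\ge\lambda e^{-b/2}x_0$, and \eqref{eq:vertex} still holds. The resulting observation has ambiguity probability at least $0.4\,e^{-b/2}x_0$, and $|L|\le R+b$ when it is ambiguous.

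Use these observations at the two ends of edge $i$. With probability at least $0.4\,\beta e^{-b}x_0^2$, both are ambiguous and so is $Z_i$. The total log-likelihood ratio then satisfies $|L|\le2R+2b$. The posterior entropy is at least $\log(1+e^{-|L|})\ge\frac12e^{-|L|}$. Thus \eqref{eq:gprime} gives
\begin{align}
\frac1m\E\,g'(t)\ge\frac{0.2\,\beta\Delta^2}{240^2}e^{-4b-2R}-o(1).
\end{align}
We integrate over the allowed values of $t$, which form an interval in $[0,1]$ of length $\lambda\Delta/(2\beta)$. Elsewhere $g'\ge0$. We have $4b+2R\le2+12b/\sqrt\Delta$. Letting $n\to\infty$ and then $\eta\to0$, we obtain
\[
\liminf_{n\to\infty}\frac1m\E H_W(\Gamma)\ge2\times10^{-7}\,\lambda\Delta^3e^{-12b/\sqrt\Delta}.
\]
The theorem follows from Lemma~\ref{lem:rate}, because $m/n\to1-p>1/2$ and rejection sampling keeps a fraction at least $\min_{i,j}p_{ij}$ of the samples. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:erasure}}
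We use a dual description of $H_W(\Gamma)$. It gives better constants than Theorem~\ref{thm:general} with $b=0$, and it also serves in the Appendix.

Give the vertices of $\Gamma$ independent uniform signs $\sigma_v$. Give the edges i.i.d.\ labels $\theta_i\in[0,1]$ with finite support. For an edge $i$ with endpoints $u$ and $v$, let
\begin{align}
V_i=\sigma_u\sigma_v\xi_i,\label{eq:spins}
\end{align}
where, given the labels, the $\xi_i$ are further independent signs with means $\theta_i$. Define
\[
\Phi(\Gamma)=m\log2-H(V|\theta),\qquad\kappa=\E\,\theta_i^2.
\]

\begin{lemma}\label{lem:spins}
If $\kappa>\lambda$, then, uniformly on $\mathcal G$,
\begin{align}
\frac1m\E[\Phi(\Gamma)\mid\mathcal H]\ge\frac{(\kappa-\lambda)^3}{547\,\kappa^2}-o(1).
\end{align}
\end{lemma}
\begin{proof}
Let $O$ reveal each $\sigma_v$ independently with probability $\eta>0$. Before generating $V$, replace each label by zero independently with probability $1-t$. Let $f(t)=m\log2-H(V|\theta,O)\ge0$. Then $\Phi(\Gamma)\ge f(1)-2\eta m\log2$.

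Let $M_i$ be the conditional mean of $\sigma_u\sigma_v$ given $O$ and the labels and values of all edges other than $i$. Given these data and $\theta_i$, the sign $V_i$ has mean $\theta_iM_i$. A sign with mean $\mu$ has entropy at most $\log2-\mu^2/2$, and $V_i$ is uniform if its label is zero. Differentiating edge by edge, as in \eqref{eq:gprime}, gives
\begin{align}
f'(t)\ge\frac\kappa2\sum_i\E M_i^2.\label{eq:fprime}
\end{align}

Let $q_j^\ell$ be the mean square of the conditional mean of the root sign in $T_j^\ell$, given the tree and all data in it. Then $q_j^0=\eta$. Discarding data can only reduce $\E M_i^2$, and disjoint trees carry independent signs and data. Therefore the average of $\E M_i^2$ over the edges and the graph is at least $q_1^\ell q_2^\ell-o(1)$.

Consider a root in row $j$ with sign $\sigma$. For a child $c$, let $U_c$ be the conditional mean of $\sigma$ given the edge to $c$ and the subtree of $c$. This is the child's own conditional mean multiplied by the label and the value of that edge. Hence
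\[
x\triangleq\E U_c^2=t\kappa\,q_{3-j}^{\ell-1}.
\]
By symmetry, $\E[U_c|\sigma]=x\sigma$. The $U_c$ are independent given $\sigma$, so $U=\sum_cU_c$ satisfies $\E[\sigma U]=\nu_jx$ and $\E U^2=\nu_jx+\tau_jx^2$. The Cauchy--Schwarz inequality gives $q_j^\ell\ge\E[\sigma U]^2/\E U^2$, that is,
\begin{align}
\frac1{q_j^\ell}\le\frac1{t\kappa\nu_j\,q_{3-j}^{\ell-1}}+\frac{\tau_j}{\nu_j^2}.
\end{align}

Suppose that $r\triangleq\lambda/(t\kappa)<1$. Iterating with \eqref{eq:alpha}, we obtain for even $\ell$
\begin{align}
\frac1{q_1^\ell}\le\frac{r^\ell}\eta+\frac{6(\alpha^{-2}+r\alpha)}{1-r^2},\qquad
\frac1{q_2^\ell}\le\frac{r^\ell}\eta+\frac{6(\alpha^2+r/\alpha)}{1-r^2}.
\end{align}
For $\alpha\in[1/2,2]$, we have
\[
(\alpha^{-2}+r\alpha)(\alpha^2+r/\alpha)\le1+\tfrac{65}8r+r^2\le\tfrac{81}{32}(1+r)^2.
\]
Thus $\liminf_\ell q_1^\ell q_2^\ell\ge\frac8{729}(1-r)^2$, uniformly in $\alpha$.

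Integrate \eqref{eq:fprime} over $\lambda/\kappa<t\le1$. Let $n\to\infty$, then $\ell\to\infty$, and then $\eta\to0$. The resulting lower bound per edge is
\[
\frac4{729}\int_\lambda^\kappa\Big(1-\frac\lambda s\Big)^2ds\ge\frac4{2187}\cdot\frac{(\kappa-\lambda)^3}{\kappa^2}.
\]
This proves the lemma, since $2187/4<547$.
\end{proof}

Now consider a DSBE source. Set $\theta_i=1$ if sample $i$ is erased and $\theta_i=0$ otherwise, so that $\kappa=\epsilon$. Suppose that $k$ edges are erased and that their incidence matrix has rank $\rho$ over $\mathbb F_2$. Eve's uncertainty given the vertex parities is then $(k-\rho)\log2$. The entropy of $V$ for these labels is $(m-k+\rho)\log2$. Hence $H_W(\Gamma)=\Phi(\Gamma)$, and Lemmas~\ref{lem:rate} and~\ref{lem:spins} prove \eqref{eq:dsbe}.

For a general erasure source, rejection sampling produces a DSBE source with $\lambda=\epsilon_2$ and the same $\epsilon$, at a rate of at least $p_{\min}$. The lower bound of the theorem follows from \eqref{eq:dsbe} and $(1-p)/\epsilon^2\ge1/2$.

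For the upper bound, take $\delta_{xy}\in[\epsilon_1,1]$ such that $[p_{XY}(x,y)\delta_{xy}]$ has rank one, and let $\delta'_{xy}=\max\{\delta_{xy},\epsilon\}$. By erasing further, Eve can produce a variable $J$ that is an erasure with probability $\delta'_{xy}$ and equals $(x,y)$ otherwise. Let $w=\E\,\delta_{XY}$ and $w'=\E\,\delta'_{XY}$. Mutual information is at most the divergence from any product pmf, and $p_{XY}\delta/w$ is a product pmf. Therefore
\begin{align}
I(X;Y|J)\le\E\Big[\delta'\log\frac{\delta'}\delta\Big]-w'\log\frac{w'}w
\le\E\Big[\delta'\log\frac{\delta'}\delta-\delta'+\delta\Big]
\le\E\,\frac{(\delta'-\delta)^2}\delta\le\frac{(\epsilon-\epsilon_1)^2}{\epsilon_1}.
\end{align}
The middle two inequalities follow from $\log y\le y-1$. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:dsbe}}
The bound \eqref{eq:dsbe} was proved above. Write $S(\lambda,\epsilon)$ for the SK capacity. If $\lambda\le1/2$, then $1-p\ge2/3$ and $1-\lambda\ge1/2$, so \eqref{eq:dsbe} implies the lower bound in \eqref{eq:intro}.

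If $\lambda>1/2$, we first compare pairs as in \cite{GM}. Alice and Bob announce the parities of two samples and keep the first sample if the parities agree. The fraction of samples kept is $(p^2+(1-p)^2)/2\ge1/4$. A kept pair of bits has odds $\lambda^2$ and is independent of the announced parity. Eve learns it unless both samples were erased. Hence $S(\lambda,\epsilon)\ge\frac14S(\lambda^2,\epsilon^2)$.

Let $N$ be the power of two with $1/4<\lambda^N\le1/2$. Then
\[
\epsilon^N-\lambda^N\ge\frac{N(\epsilon-\lambda)}{4\lambda},\qquad N(1-\lambda)\ge1-\lambda^N\ge\frac12.
\]
Using \eqref{eq:dsbe} and $\lambda^3\le\epsilon^2$, we obtain
\begin{align}
S(\lambda,\epsilon)\ge\frac{S(\lambda^N,\epsilon^N)}{N^2}\ge\frac{2N}{3\cdot547}\cdot\frac{(\epsilon-\lambda)^3}{64\lambda^3}\ge2^{-17}\frac{(\epsilon-\lambda)^3}{\epsilon^2(1-\lambda)}.
\end{align}

For the upper bound, let $J$ be obtained from $Z$ by also erasing every pair with $X\ne Y$, as in \cite{GGK}. An erasure has probability $(1-p)(\epsilon+\lambda)$. Given an erasure, $(X,Y)$ is a DSBS with correlation $(\epsilon-\lambda)/(\epsilon+\lambda)$. Its mutual information is at most its $\chi^2$-divergence from independence, which is the square of this correlation. Thus $B_0(X;Y\|Z)\le(\epsilon-\lambda)^2/\epsilon$. This completes the proof of \eqref{eq:intro}. It also gives \eqref{eq:B0}, because $\epsilon^2(1-\lambda)\le\epsilon^{3/2}$. \hfill$\square$

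\appendix[A Quantum Eavesdropper]
Suppose that Alice and Bob measure independent copies of a Bell-diagonal state in the computational basis, and that Eve holds the purifications. Let $w_1,\ldots,w_4$ be the weights of the Bell states $\Phi^+,\Phi^-,\Psi^+,\Psi^-$. The outcomes form a DSBS with $p=w_3+w_4$, which we assume lies in $(0,1/2)$. Given $X=Y=0$ or $X=Y=1$, Eve holds one of two pure states whose overlap is
\[
\theta=\frac{|w_1-w_2|}{w_1+w_2}.
\]
Classical post-processing gives a positive key rate if and only if $\theta^2>\lambda$ \cite[Theorem 1]{MS}. The resulting thresholds on the error rate are $1/5$ for BB84 and $(5-\sqrt5)/10$ for the six-state protocol. They were attained in \cite{Chau} and shown to be optimal in \cite{SBE,MS,Shi}.

\begin{theorem}\label{thm:quantum}
If $\theta^2>\lambda$, then the key rate of this source under classical post-processing is at least
\begin{align}
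\frac{1-p}{547}\cdot\frac{(\theta^2-\lambda)^3}{\theta^4}.
\end{align}
In particular, for every Bell-diagonal state with error rate $Q>0$ in the tested bases, the rate per sifted bit is at least
\begin{align*}
&10^{-3}(1-5Q)^3&&\text{for BB84, if }Q<1/5,\\
&10^{-3}(1-5Q+5Q^2)^3&&\text{for the six-state protocol, if }Q<(5-\sqrt5)/10.
\end{align*}
\end{theorem}
\begin{proof}
The bound \eqref{eq:ow} holds for quantum $Z$ with von Neumann entropies \cite{DW}. Conditioning cannot increase entropy, and a classical message reduces it by at most its length. Lemma~\ref{lem:rate} therefore remains valid. We show that $H_W(\Gamma)=\Phi(\Gamma)$ when all labels equal $\theta$. This is an instance of the known duality between bit and phase information; see, e.g., \cite{Renes}.

Let $N\in\mathbb F_2^m$ have i.i.d.\ Bernoulli$((1-\theta)/2)$ entries, and let $\mu$ be its pmf. In a suitable basis, Eve's state for the edge bits $x$ is
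\[
\sum_s\sqrt{\mu(s)}\,(-1)^{x\cdot s}|s\rangle .
\]
Given the vertex parities, $x$ is uniform on a coset of the cycle space $\mathcal C$ of $\Gamma$. Averaging over this coset cancels the matrix entries $(s,s')$ with $s+s'\notin\mathcal C^\perp$. One block of rank one remains for each coset of $\mathcal C^\perp$, and its trace is the $\mu$-probability of that coset. Hence
\[
H_W(\Gamma)=\dim\mathcal C\cdot\log2-H(N\bmod\mathcal C^\perp)=m\log2-H(N+U),
\]
where $U$ is uniform on $\mathcal C^\perp$ and independent of $N$. Since $\mathcal C^\perp$ is the cut space of $\Gamma$, the vector $N+U$ is \eqref{eq:spins} in additive notation. Lemma~\ref{lem:spins} with $\kappa=\theta^2$ proves the first claim.

For BB84, we have $p=Q$ and $w_2\le Q$, so $\theta\ge(1-3Q)/(1-Q)$. For $Q<1/5$ this gives
\[
\theta^2-\lambda\ge\frac{(1-5Q)(1-2Q)}{(1-Q)^2}\ge\frac{15}{16}(1-5Q).
\]
For the six-state protocol, $\theta=(1-2Q)/(1-Q)$ and $\theta^2-\lambda=(1-5Q+5Q^2)/(1-Q)^2$. The two stated bounds follow because $\theta\le1$.
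\end{proof}

\end{document}
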